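\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bM}{\mathbf{M}}

\title{Chaos in the two body problem on a sphere\\ with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any masses and any nonzero angular momentum, the two body problem on a sphere is shown to have
chaotic trajectories on all sufficiently high energy levels.
If the angular momentum is small, they exist on all energy levels except possibly a discrete set.
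The main step is to prove the splitting of separatrices of the collinear collision orbits.
It is based on a birational map of the sphere which describes the problem in the limit of high energy.
\end{abstract}

\section{Introduction}

There is no center of mass integral for two gravitating bodies on a sphere, and reduction by rotations
leaves a Hamiltonian system with two degrees of freedom \cite{Shep1,BMK,BGMM}.
Chaotic regions in its phase space were found numerically by Borisov, Mamaev and Kilin \cite{BMK}.
Absence of additional meromorphic integrals was proved by Ziglin \cite{Ziglin} and by Maciejewski and
Przybylska \cite{MP} for the restricted problem, and by Shchepetilov \cite{Shep2} for the full one.
These theorems concern the complexified system and do not imply chaos of real trajectories.
Collisions were studied by Arsie and Balabanova \cite{AB}.

The first proof of chaotic behavior, and the only one known to us, is due to Bolotin \cite{Bol}.
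Using a theorem of Bolotin and MacKay \cite{BM}, based on the anti-integrable limit \cite{Aubry},
he constructed second species solutions, that is, trajectories shadowing chains of collision orbits.
His theorem needs a small mass ratio, an interaction which is weak compared with the angular momentum,
and an energy close to that of the heavy body.

In this paper the masses are arbitrary. We prove that for every nonzero angular momentum all high energy
levels are chaotic, so that the reduced system is not integrable in the real-analytic sense.
We also obtain chaos when the interaction is not weak: for small angular momentum,
all energies outside a discrete set are chaotic, negative ones included.

Second species solutions give only a part of these results.
If the angular momentum is fixed and the energy grows, the bodies move almost along one great circle and
pass close to each other on every revolution. We describe this regime by a birational map of a sphere,
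similar to the kicked top of \cite{HKS}, and prove that its separatrices always split.
Here we adapt an argument of Ushiki \cite{Ushiki} for entire maps (see \cite{Oli} for its use in proving
positive entropy of the standard map), and add a count of poles in the spirit of singularity
confinement \cite{GRP,Halburd}.
The splitting is then carried to other energies by analytic continuation in the parameters,
a device used by Moser \cite{Moser} for the Sitnikov problem.

\section{Main result}

Let $\bq_1,\bq_2$ be points of the unit sphere $S^2\subset\R^3$ and $\rho\in(0,\pi)$ the angle between them.
The Hamiltonian and the angular momentum are
$$
H=\frac{|\bp_1|^2}{2m_1}+\frac{|\bp_2|^2}{2m_2}-k\cot\rho,\qquad
\bM=\bq_1\times\bp_1+\bq_2\times\bp_2 .
$$
We assume $k>0$, choose the unit of mass so that $m_1+m_2=1$, and set $\mu=m_1m_2$.

By the {\it level} $(h,M)$ we mean the set $\{H=h,\ |\bM|=M\}/SO(3)$, where $M>0$.
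We call it {\it chaotic} if an iterate of some Poincar\'e map has a compact hyperbolic invariant set on which
it is conjugate to the shift on two symbols, and the trajectories through this set have no collisions.

\begin{thm}\label{thm:high}
For any masses and any $k,\delta>0$ there exists $h_0$ such that the level $(h,M)$ is chaotic whenever
$$
h>h_0,\qquad \delta/h\le M^2\le(2-\delta)h .
$$
In particular, for every $M>0$ all sufficiently high energy levels are chaotic.
\end{thm}

For comparison, two free bodies always satisfy $M^2\le 2h$.

On a chaotic level an analytic first integral $F$ is constant near the hyperbolic set \cite{AKN,Moser}.
Hence $dF\wedge dH$ vanishes on a set of positive measure in the connected reduced phase space, and so vanishes identically.
Thus {\it for all masses and all $M\ne0$ the reduced system has no real-analytic first integral independent of $H$.}
The case $M=0$ is a true exception, since only one degree of freedom remains.

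\begin{thm}\label{thm:all}
For any masses and any $k,\delta>0$ there exist $M_0,R>0$ such that all levels in the domain
$$
D=\{0<M<M_0,\ h\in\R\}\cup\{M>0,\ h<(3/8-\delta)M^2-R\}
$$
are chaotic, except possibly those in a closed analytic subset of $D$ of measure zero.
For each fixed $M\in(0,M_0)$ the exceptional energies are bounded above and have no finite limit point.
\end{thm}

One expects every level with $M>0$ to be chaotic, but we do not prove this.
Apart from the exceptional set in Theorem \ref{thm:all}, the levels left undecided satisfy, for large $R$,
$$
M\ge M_0,\qquad (3/8-\delta)M^2-R\le h\le(1/2+\delta)M^2+R .
$$

A part of Theorem \ref{thm:high} holds uniformly in the masses. For $2h>M^2$ put
\begin{equation}\label{eq:par}
v^2=\frac{2h-M^2}{\mu},\qquad \nu=\frac Mv,\qquad \eps=\frac{k}{\mu v^2}.
\end{equation}

\begin{thm}\label{thm:second}
For every $\delta>0$ there exists $\eps_0>0$, independent of the masses, such that the level is chaotic
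if $\delta\le\nu\le1/\delta$ and $0<\eps<\eps_0$.
\end{thm}

This contains the main theorem of \cite{Bol}. There the energy is counted from $M^2/(2m_1)$,
the number $\hat h=m_1^2(h-M^2/(2m_1))/(m_2M^2)$ lies in a compact subset of $(-1/2,\infty)$,
and both $m_2$ and $\hat\eps=m_1^2k/(m_2M^2)$ are small. In these terms
$\nu^{-2}=(2\hat h+m_1)/m_1^3$ and $\eps=\hat\eps/(2\hat h+m_1)$.

Section \ref{sec:red} describes the reduced system, and section \ref{sec:crit} gives criteria for chaos.
Theorem \ref{thm:second} is proved in section \ref{sec:second}.
The limit map is studied in section \ref{sec:map}, and the last two sections deduce
Theorems \ref{thm:high} and \ref{thm:all}.

\section{Reduced 2 body problem}\label{sec:red}

We use a version of the reduction in \cite{Shep1,BGMM}.
Attach to the bodies the positively oriented orthonormal frame such that
$$
\bq_1=\be_1\cos m_2\rho-\be_2\sin m_2\rho,\qquad \bq_2=\be_1\cos m_1\rho+\be_2\sin m_1\rho ,
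$$
and let $\bn=(n_1,n_2,n_3)$ be the vector $\bM/M$ in this frame.
The velocity components orthogonal to $\be_3$ contribute $(\mu\dot\rho^2+M^2n_3^2)/2$ to the energy.
Also $|\langle\bp_1,\be_3\rangle|\sin\rho=|\langle\bM,\bq_2\rangle|$, and similarly for $\bp_2$. Hence
$$
H=\frac{\mu\dot\rho^2}{2}+\frac{M^2n_3^2}{2}
+\frac{m_1\langle\bM,\bq_1\rangle^2+m_2\langle\bM,\bq_2\rangle^2}{2\mu\sin^2\rho}-k\cot\rho .
$$
The reduced phase space is $T^*(0,\pi)\times S^2$, and in the moving frame
$\dot\bM=\bM\times\partial H/\partial\bM$.

Take any $v>0$ and define $\nu,\eps$ by the last two formulas in (\ref{eq:par}). We use $vt$ as the new time and set
$p=\dot\rho$, $G=\nu n_1/\mu$, $Y=\nu n_2$. The Hamiltonian $K=(H-M^2/2)/(\mu v^2)$ is
\begin{equation}\label{eq:K}
K=\frac{p^2}2+\frac{G^2}{2\sin^2\rho}-\eps\cot\rho+\frac12\left(-aG^2+2bGY+cY^2\right),
\end{equation}
where, with $I=m_2\sin^2m_1\rho+m_1\sin^2m_2\rho$,
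$$
a=\mu+\frac{I}{\sin^2\rho},\qquad
b=\frac{m_2\sin2m_1\rho-m_1\sin2m_2\rho}{2\mu\sin^2\rho},\qquad
c=\frac{I-\mu\sin^2\rho}{\mu^2\sin^2\rho}.
$$
These functions are analytic for $|\rho|<\pi$ and $m_2\in[0,1]$, end points included.
The functions $a,c$ are even, $b$ is odd, and
\begin{equation}\label{eq:abc}
a=2\mu+O(\rho^2),\qquad b=\tfrac23(m_2-m_1)\rho+O(\rho^3),\qquad c=\rho^2+O(\rho^4).
\end{equation}
For $\mu>0$ and $0<\rho<\pi$ we have $a>0$ and $c>0$, since $\sin m_i\rho>m_i\sin\rho$.
If $v$ is given by (\ref{eq:par}), the level is $\{K=1/2\}$.

Put $N=n_3+in_2=|N|e^{i\phi}$. Regarding $K$ as a function of $\rho,p,G,Y$, we get the equations
\begin{equation}\label{eq:mot}
\dot\rho=p,\qquad \dot p=-K_\rho,\qquad \dot G=-\nu n_3K_Y,\qquad \dot N=iK_GN+\mu n_1K_Y .
\end{equation}
For $N\ne0$ the pairs $(\rho,p)$, $(\phi,G)$ are canonical, and $Y=\sqrt{\nu^2-\mu^2G^2}\,\sin\phi$.
We also write
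$$
K=\frac{p^2}{2}+\frac{G^2}{2\rho^2}-\frac\eps\rho+W(\rho,G,Y).
$$
The following properties will be used.

\begin{itemize}
\item
{\it Symmetries.} The involution $\sigma:(p,n_3)\mapsto(-p,-n_3)$ reverses the flow.
The involution $(n_1,n_2)\mapsto(-n_1,-n_2)$ commutes with it.
\item
{\it The antipodal singularity.} Replacing $\bq_2$ by $-\bq_2$ replaces $\rho$ by $\pi-\rho$ and $\eps$ by $-\eps$.
The new frame is constant with respect to the old one. Its third vector is $-\be_3$, and its first vector is
\begin{equation}\label{eq:b}
\bb=\be_1\cos\pi m_2-\be_2\sin\pi m_2 .
\end{equation}
\item
{\it Collisions.} Let $q=\rho e^{i\phi}$. By (\ref{eq:abc}), $W$ is the sum of
$\eps(\rho^{-1}-\cot\rho)$ and a real-analytic function of $(q,G)$.
So for $\eps=0$ the system is regular at $q=0$.
For $\eps>0$ we use the Levi-Civita change $q=\xi^2$, $(p+iG/\rho)e^{i\phi}=\eta/(2\bar\xi)$, $dt=\rho\,d\tau$.
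It adds to each level a circle of collisions, nowhere tangent to the flow.
The regularized flow is analytic and depends analytically on the parameters.
\end{itemize}

Next we estimate the passage near a singularity. Here $\eps\ne0$ may have either sign.

\begin{lem}\label{lem:pass}
Consider a trajectory with $K=1/2$ and $p(0)=0$, for as long as it stays in the region
\begin{equation}\label{eq:reg}
0<\rho\le\pi/2,\qquad |W|+\rho|W_\rho|\le1/4 .
\end{equation}
Let $\bn^+$ be obtained from $\bn(0)$ by adding $\arg(-\eps+iG(0))$ to $\phi$.
Then $\rho p\ge t/4$ and $t\le2\rho$ for $t\ge0$, and there is a curve $\tilde\bn(t)\in S^2$ with $\tilde n_1=n_1$ such that
$$
|\tilde\bn-\bn|\le\frac{2|G|}\rho,\qquad |\tilde\bn(0)-\bn^+|\le C|G(0)|,\qquad
|\dot{\tilde\bn}|+\frac{|\dot G|}{\rho}\le C(|G|+\nu\rho|\tilde n_2|).
$$
The constant $C$ depends only on an upper bound for $\nu$.
\end{lem}

\noindent{\it Proof.}
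The energy relation is
\begin{equation}\label{eq:en}
2\eps\rho=\rho^2p^2+G^2-\rho^2+2\rho^2W .
\end{equation}
Together with (\ref{eq:mot}) it gives
\begin{equation}\label{eq:LJ}
\frac{d}{dt}(\rho p)=\frac12\Big(1+p^2+\frac{G^2}{\rho^2}\Big)-W-\rho W_\rho\ge\frac14 ,
\end{equation}
which implies the first two claims.

Put $u=\rho(1+p)+iG$ and $\chi=2\arg u$, and let $\tilde\bn$ be obtained from $\bn$ by adding $\chi$ to $\phi$.
Then $|\tilde\bn-\bn|\le|\chi|\le2|G|/\rho$. Hence $\omega=|G|+\rho|Y|$ satisfies
$\omega\le C(|G|+\nu\rho|\tilde n_2|)$. By (\ref{eq:abc}) and (\ref{eq:en}),
$$
|W_G|+|W_Y|/\rho\le C\omega,\qquad |W|+\rho|W_\rho|\le C(\omega^2+|\eps|\rho)\le C|u|^2 .
$$
In particular $|\dot G|+|\dot n_1|\le C\rho\omega$.
By (\ref{eq:LJ}), $\dot u=|u|^2/(2\rho^2)-W-\rho W_\rho+i\dot G$, so
$$
\dot\chi=-\frac{G}{\rho^2}+\frac{2G(W+\rho W_\rho)+2\rho(1+p)\dot G}{|u|^2}=-\frac G{\rho^2}+O(\omega).
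$$
Since $K_G=G/\rho^2+W_G$, the singular terms in the derivative of $Ne^{i\chi}$ cancel, and
$|\dot{\tilde\bn}|\le C\omega$.

Finally, at $t=0$ equation (\ref{eq:en}) gives $2\rho(-\eps+iG)=u^2(1-2\rho^2W/u^2)$.
The number $2\rho^2W/u^2$ has modulus at most $1/2$ and imaginary part $O(|G|)$.
Hence $\chi(0)=\arg(-\eps+iG)+O(|G|)$.
\qed

\section{Criteria for chaotic behavior}\label{sec:crit}

We use two known theorems on smooth diffeomorphisms of surfaces.
Both involve only a neighborhood of the compact set in question, so they apply to Poincar\'e maps.

\begin{itemize}
\item
(Burns and Weiss \cite{BW}.) Suppose the unstable manifold of each of two hyperbolic fixed points crosses
the stable manifold of the other topologically, tangency being allowed.
Then near this heteroclinic cycle there is a compact invariant set with positive topological entropy.
\item
(Katok \cite{Katok}; see also \cite[Theorem 1]{Gelfert}.) Every neighborhood of a compact invariant set with positive
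topological entropy contains a hyperbolic set on which an iterate of the map is conjugate to the shift on two symbols.
\end{itemize}

\begin{lem}\label{lem:ent}
If a Poincar\'e map $T$ of the regularized flow has a compact invariant set with positive topological entropy,
then the level is chaotic.
\end{lem}

\noindent{\it Proof.}
Let $\Lambda$ be the hyperbolic set of an iterate $T^m$ given by Katok's theorem. We have to remove collisions.
The points of $\Lambda$ which have a collision before the $m$th return lie on finitely many compact smooth arcs.
After subdivision, each arc is uniformly transverse to the stable or to the unstable directions of $\Lambda$.
Consider the second case; the first is symmetric.
If two points of $\Lambda$ on the arc have the same symbols in places $-L,\dots,-1$, they are exponentially close
to one local unstable manifold, and hence to each other.
So for large $L$ their symbols also agree in places $0,\dots,[\theta L]$, where $\theta\in(0,1)$ is independent of $L$.
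Thus only $O(2^{(2-\theta)L})$ words occur in places $-L,\dots,L-1$ for points on the arcs. Call these words bad.

Choose two words of length $2L$ independently at random.
The subwords of length $2L$ of their concatenations are given by at most $8L$ random words, each uniformly distributed.
So for large $L$ we can choose two different words such that none of these subwords is bad.
Their bi-infinite concatenations form the required set.
\qed

\medskip

Let $T$ be the first return map, where it is defined, to the surface of apocenters $\Sigma=\{p=0,\ \dot p<0\}$ in the level.
The vector $\bn$ is a local coordinate on $\Sigma$. The map $T$ is analytic and area preserving, and $\sigma T\sigma=T^{-1}$.
Every regularized level contains two {\it collinear} periodic orbits $\bn=\pm\be_3$, on which the bodies move along one great circle
and bounce at collisions. They give two fixed points of $T$, which we call the poles.

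By a {\it saddle} we mean a hyperbolic fixed point with positive multipliers. Consider the following condition.

\medskip
\noindent{\bf (A)} {\it Each pole $\be=\pm\be_3$ is a saddle, and an initial arc of its unstable branch,
contained in the domain of $T$, reaches the region $\langle\bn,\be\rangle<0$.}
\medskip

The two unstable branches of $\be$ are exchanged by the second symmetry, so it does not matter which one is taken.
We call the branch {\it doubled} if its closure is a $\sigma$-invariant analytic arc from $\be$ to $-\be$.

\begin{lem}\label{lem:rev}
Assume {\rm(A)}. The unstable branch of $\be$ is either doubled or topologically crosses a stable branch of $-\be$.
If the branch is doubled for neither pole, the level is chaotic.
If {\rm(A)} holds on an open set of parameters $(h,M)$, the parameters for which the branch of $\be$ is doubled
form a closed analytic subset.
\end{lem}

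\noindent{\it Proof.}
The image of the unstable branch under $\sigma$ is a stable branch of $-\be$.
Let $\Gamma$ be an initial arc of the unstable branch ending at a point where $n_3$ changes sign.
Near this point use $n_3$ and the longitude $\vartheta$ as coordinates.
If the branch is tangent to the equator, it is a graph $n_3=g(\vartheta)$ with $g$ changing sign, and it crosses its mirror image.
Otherwise it is a graph $\vartheta=g(n_3)$, and it crosses its mirror image unless the odd analytic function
$g(n_3)-g(-n_3)$ is zero.

In the last case $\Gamma\cup\sigma\Gamma$ is an analytic arc from $\be$ to $-\be$ with no fixed points in its interior.
Its image under $T$ is another such arc with the same germ at $\be$, so the two arcs coincide.
Hence the arc is the closure of the branch, and the branch is doubled.

The second claim follows from \cite{BW} and Lemma \ref{lem:ent}.
For the third, compact arcs of the branches depend analytically on the parameters.
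A crossing persists under perturbation and excludes doubling.
Near a parameter for which the branch is doubled, doubling means that all odd Taylor coefficients of $g$ vanish.
\qed

\begin{lem}\label{lem:lim}
Let $e$ be a saddle of a smooth diffeomorphism $T_0$, and $\Gamma$ an initial arc of an unstable branch.
Let $T_i$ be smooth diffeomorphisms such that $|T_i(x)-T_0(x)|\le o(1)|x-e|$ uniformly near $\Gamma$ as $i\to\infty$.
Then for large $i$ the point $e$ is a saddle of $T_i$, with initial unstable arcs converging to $\Gamma$ in the Hausdorff metric.

The same holds if $\Gamma$ is an initial arc of an unstable separatrix of a saddle $e$ of a smooth vector field $V$, and
$|T_i(x)-x-\beta_iV(x)|\le o(\beta_i)|x-e|$ with $\beta_i\to+0$.
\end{lem}

\noindent{\it Proof.}
We have $DT_i(e)\to DT_0(e)$, so $e$ is a saddle.
Take coordinates $(u,s)$ whose axes are the local invariant manifolds of $T_0$.
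For small $r$ and large $i$, the map $T_i$ sends $\{|s|\le u\le r\}$ into $\{|s|\le u\}$
and multiplies $u$ by a factor bounded below by a constant greater than one.
So an initial unstable arc of $T_i$ stays in this cone until it reaches $u=r$.
A limit point of these arcs has its backward $T_0$-orbit in the truncated cone, so it lies on $s=0$.
Thus the arcs converge to $\{s=0,\ 0\le u\le r\}$, and it remains to apply a fixed number of iterations.

In the second case $DT_i(e)=\mathrm{id}+\beta_i(DV(e)+o(1))$, so $e$ is a saddle.
By Gronwall's inequality, the first case applies to $T_i^{[1/\beta_i]}$ and the time one map of $V$.
\qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

We follow the scheme of \cite{BM,Bol}. The Hamiltonian (\ref{eq:K}) is not quadratic in the momenta,
so we use Lemma \ref{lem:pass} in place of the shadowing theorem of \cite{BM}.
By compactness it is enough to consider a sequence of parameters for which $\eps\to0$, $m_2$ converges in $[0,1]$
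and $\nu$ converges in $(0,\infty)$.

\medskip\noindent{\it Collision orbits.}
Consider the limit system, with $\eps=0$. At $q=0$ we have $p=\pm1$, and the velocities of the bodies are
$\bu-m_2p\,\be_2$ and $\bu+m_1p\,\be_2$, where $\bu=\nu(\be_2\cos\phi-\be_3\sin\phi)$.
Their lengths $\omega_1,\omega_2$ are conserved, and
\begin{equation}\label{eq:om}
\omega_1^2=\nu^2-2m_2\nu p\cos\phi+m_2^2,\qquad \omega_2^2=\nu^2+2m_1\nu p\cos\phi+m_1^2 .
\end{equation}
On the trajectory leaving $q=0$ in a direction $\phi\in(0,\pi/2)$ the bodies move along two different great circles,
meeting at an angle $\iota\in(0,\pi)$, and
\begin{equation}\label{eq:cos}
\cos\rho=\cos\omega_1t\,\cos\omega_2t+\cos\iota\,\sin\omega_1t\,\sin\omega_2t .
\end{equation}
These formulas extend by continuity to $\mu=0$.

The ratio $\omega_2/\omega_1$ has a negative derivative in $\phi$.
So for a dense set of $\phi$ it is an irreducible fraction $l_2/l_1$ with $l_1,l_2$ odd.
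Then $0<\rho<\pi$ for $0<t<\tau=\pi l_1/\omega_1$, and $\rho(\tau)=0$.
By (\ref{eq:om}), the directions $\phi^+$ of departure and $\phi^-$ of arrival of this collision orbit satisfy
$\cos\phi^-=-\cos\phi^+$.

Near $(\phi^+,\tau)$ the functions $s_i=\omega_it-\pi l_i$ are local coordinates on the $(\phi,t)$ plane.
By (\ref{eq:cos}), $|q|^2$ has the positive definite quadratic part $s_1^2+s_2^2-2s_1s_2\cos\iota$.
Hence $(\phi,t)\mapsto q$ is a local diffeomorphism.
This means that, within the level, the surface of trajectories leaving $q=0$ and the surface of trajectories
arriving at $q=0$ meet transversally along the collision orbit.

Fix three such orbits, with directions $\phi_i^\pm$, $i=1,2,3$, and take a small transverse section $\Sigma_i$,
with coordinates, at the middle of each.
Let $\Psi_i(\varphi^+,\varphi^-)$ be the difference between the points of $\Sigma_i$ on the trajectory leaving in the direction
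$\varphi^+$ and on the trajectory arriving in the direction $\varphi^-$.
By transversality, $\Psi_i$ maps a small closed disk $B_i$ around $(\phi_i^+,\phi_i^-)$ diffeomorphically onto a neighborhood of $0$.
Note that $\phi_j^+-\phi_i^-\notin\pi\Z$ for $i\ne j$.

\medskip\noindent{\it Near collisions.}
Let $\varphi^-$ be close to $\phi_i^-$ and $\varphi^+$ close to $\phi_j^+$, $i\ne j$. The equations
$\varphi^\pm=\phi\pm\arg(-1+ig)\pmod{2\pi}$ determine $\phi$ and a bounded $g\ne0$ as continuous functions of $\varphi^\pm$.
For small $\eps>0$ take the trajectory starting with this $\phi$, with $G=\eps g$ and $p=0$,
and with the small $\rho>0$ determined by (\ref{eq:en}).
Lemma \ref{lem:pass} and Gronwall's inequality give
$$
|G|\le C(\eps+\rho^3),\qquad |\bn-\bn^+|\le C(\eps/\rho+\rho^2).
$$
In particular (\ref{eq:reg}) holds until $\rho$ reaches a small fixed value.
So, as $\eps\to0$, the forward half of this trajectory converges, uniformly in $\varphi^\pm$,
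to the free trajectory leaving $q=0$ in the direction $\varphi^+$.
By reversibility, the backward half converges to the free trajectory arriving in the direction $\varphi^-$.

\medskip\noindent{\it Shadowing.}
Take a sequence $(i_s)_{s\in\Z}$ with $i_s\ne i_{s+1}$, and unknowns $\varphi_s=(\varphi_s^+,\varphi_s^-)\in B_{i_s}$.
The near collision trajectories with data $(\varphi_s^-,\varphi_{s+1}^+)$ match on the sections if
$$
\Psi_{i_s}(\varphi_s)=r_s(\varphi_{s-1},\varphi_s,\varphi_{s+1}),\qquad s\in\Z,
$$
where the functions $r_s$ are continuous and tend to zero uniformly.
For parameters far enough in the sequence, $(\varphi_s)\mapsto(\Psi_{i_s}^{-1}r_s)$ maps the compact convex set
$\prod B_{i_s}$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point.
All solutions, for all sequences, give a compact invariant set of the Poincar\'e map on $\bigcup\Sigma_i$.
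It projects onto the Markov chain $\{i_s\ne i_{s+1}\}$, which has entropy $\ln2$.
Now apply Lemma \ref{lem:ent}.
\qed

\section{The limit map}\label{sec:map}

From now on the masses are fixed. Let $K=1/2$, let $\nu,\eps>0$ be small, and put
$$
\kappa=\frac{\mu\eps}{\nu}=\frac{k}{Mv},\qquad\mbox{so that}\qquad \frac G\eps=\frac{n_1}{\kappa}.
$$
Since $|G|\le\nu/\mu$, the bound on $W$ in (\ref{eq:reg}) holds for all $\rho\le\pi/2$.
The same is true for $\rho\ge\pi/2$ in the antipodal variables, and $p\ne0$ for $\rho=\pi/2$.
By (\ref{eq:LJ}), every regularized trajectory passes alternately through pericenters and apocenters, with $\rho$ monotone in between.

For $p=0$ equation (\ref{eq:en}) reads $\rho(1-2W)-G^2/\rho=-2\eps$, and the left side increases with $\rho$.
Hence the pericenters and the apocenters form two spheres, each parametrized by $\bn$.
The pericenters with $n_1=0$ are the collisions, and there $\phi=\arg(-\eta^2)$ by continuity.

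Number the apsides of a trajectory so that the pericenters have even numbers.
Let $\bn_j$ be the value of $\bn$ at the $j$th apsis for odd $j$, and the value of $(n_1,-n_2,-n_3)$ for even $j$.
For a unit vector $\ba$, let $J_\ba(\bn)$ be the result of rotating $\bn$ about $\ba$ through the angle
$\arctan(\langle\bn,\ba\rangle/\kappa)$. Note that $J_{-\ba}=J_\ba$. With $\ba=\be_1$ and $\bb$ from (\ref{eq:b}), put
$$
\bn_j^\pm=J_\ba^{\pm1}(\bn_j)\quad(j\mbox{ even}),\qquad \bn_j^\pm=J_\bb^{\mp1}(\bn_j)\quad(j\mbox{ odd}).
$$
Then $\bn_j^+$ is the vector $\bn^+$ of Lemma \ref{lem:pass}, applied for odd $j$ in the antipodal variables,
and $\bn_j^-$ is its analog for backward time.

Write $\|\bn\|=(n_1^2+n_2^2)^{1/2}$. Lemma \ref{lem:pass} gives $|\dot{\tilde\bn}|\le C\nu\|\tilde\bn\|$ during a time at most $\pi$.
So the value of $\bn$ at $\rho=\pi/2$ differs from $\bn_j^+$ by $O(\nu\|\bn_j^+\|)$ and from $\bn_{j+1}^-$ by $O(\nu\|\bn_{j+1}^-\|)$. Thus
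\begin{equation}\label{eq:step}
|\bn_{j+1}^--\bn_j^+|\le C\nu\|\bn_j^+\| ,
\end{equation}
where $C$ is independent of $\kappa$. For trajectories with collisions this holds by continuity.
The {\it limit system} is defined by $\bn_{j+1}^-=\bn_j^+$. Its return map
$T_0=J_\bb^{-1}J_\ba^2J_\bb^{-1}$ is analytic and has the same symmetries as $T$, so the first claim of Lemma \ref{lem:rev} applies to it.

We now make even and odd steps look alike. Fix a pole $\be$ and change the sign of $\bb$, if necessary, so that
$\bb=\ba\cos\alpha+(\ba\times\be)\sin\alpha$ with $0<\alpha<\pi$. Then $\alpha$ equals $\pi m_2$ or $\pi m_1$.
Let $\bx_j=(x_j,y_j,z_j)$ be the coordinates of $\bn_j^-$ in the basis $(\ba,\ba\times\be,\be)$ for even $j$,
and in the basis $(\bb,\be\times\bb,\be)$ for odd $j$. Then (\ref{eq:step}) becomes
\begin{equation}\label{eq:rec}
\bx_{j+1}=f(\bx_j)+O(\nu\|f(\bx_j)\|),
\end{equation}
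where $f$ is the birational map of the sphere
$$
f(x,y,z)=(x\cos\alpha+y'\sin\alpha,\ x\sin\alpha-y'\cos\alpha,\ z'),\qquad
z'\pm iy'=(z\pm iy)\frac{\kappa\pm ix}{\kappa\mp ix}.
$$
Put
$$
w=x\cos\alpha+y\sin\alpha,\qquad \zeta=\kappa z-xy=\kappa z'+xy' .
$$
Then $\zeta_j$ has the sign of $\langle\bn_j,\be\rangle$. In the limit system $w_j=x_{j-1}$, and computing $y'\mp y$ we find
\begin{align}
x_{j+1}-x_{j-1}&=\frac{2\zeta_j\sin\alpha}{\kappa^2+x_j^2}\,x_j,\label{eq:minus}\\
x_{j+1}+x_{j-1}&=2x_j\cos\alpha+\frac{2\kappa(\kappa y_j+x_jz_j)\sin\alpha}{\kappa^2+x_j^2}.\label{eq:plus}
\end{align}

\begin{lem}\label{lem:sign}
Let $\be$ be a saddle of $T$. If some trajectory on its unstable branch satisfies
\begin{equation}\label{eq:sign}
\zeta_i<0<\zeta_j\quad\mbox{for some } i<j,
\end{equation}
then the branch is not doubled.
\end{lem}

\noindent{\it Proof.}
A doubled branch gives a $\sigma$-invariant arc on each of the two spheres of apsides. Order both arcs from $\be$ to $-\be$.
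The involution $\sigma$ reverses the order, so a point $\bn$ of an arc has $\zeta<0$ exactly when $\sigma\bn<\bn$.
The map $F$ taking an apsis to the next one preserves the order, and $F^{-1}\bn<F\bn$.
If $\sigma\bn<\bn$, then $\sigma F\bn=F^{-1}\sigma\bn<F^{-1}\bn<F\bn$. So once $\zeta$ is negative, it stays negative.
\qed

\begin{thm}\label{thm:top}
For all $\kappa>0$ and $\alpha\in(0,\pi)$, the map $T_0$ satisfies {\rm(A)}, and its branches are not doubled.
\end{thm}

\noindent{\it Proof.}
By (\ref{eq:minus}), the eigenvalues of $Df(\be)$ are $\lambda>1$ and $-1/\lambda$, where $\lambda-1/\lambda=2\kappa^{-1}\sin\alpha$.
Since $T_0$ is conjugate to $f^2$, the pole is a saddle.
Let $\psi(s)$ be an analytic parametrization of the unstable manifold with $\psi(0)=\be$ and $f(\psi(s))=\psi(\lambda s)$.
Put $\bx_j(s)=\psi(\lambda^js)$. We may assume $x_0(s)>0$ for small $s>0$.

\medskip\noindent{\it Step 1: $\zeta$ takes negative values on the branch $s>0$.}
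Suppose not. By (\ref{eq:minus}), $0<x_{j-1}\le x_{j+1}$ for all $j$.
So $x_{2j}(s)$ and $x_{2j+1}(s)$ increase to positive lower semicontinuous limits $A(s)$ and $B(s)$, which are exchanged by $s\mapsto\lambda s$.
Also $\zeta_j\to0$. The two expressions for $\zeta$ give
$$
(\zeta_j-\zeta_{j+1})\sin\alpha=2x_jx_{j+1}-(x_j^2+x_{j+1}^2)\cos\alpha .
$$
Hence $2AB=(A^2+B^2)\cos\alpha$, so $B/A$ takes at most two values, neither equal to $1$.
The limit of $\bx_{2j}$ is the unit vector $(A,y,Ay/\kappa)$ with $y=(B-A\cos\alpha)/\sin\alpha$, so $B/A$ determines $A$.
Thus $(A,B)$ takes exactly two values, which differ by a transposition.
Then $A+B$ is constant, and both semicontinuous functions are continuous.
This is impossible, because $(0,\infty)$ is connected. Condition (A) is proved.

\medskip\noindent{\it Step 2: if the branch is doubled, $\psi$ is rational.}
Let $\tilde\psi$ parametrize the stable manifold of $-\be$, with $f(\tilde\psi(s))=\tilde\psi(s/\lambda)$.
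The functional equations extend $\psi$ and $\tilde\psi$ meromorphically to $\CC$. We regard them as holomorphic maps to $\CC P^3$.
For all but countably many $s$, all points $\psi(\lambda^js)$ are finite and have $x^2\ne-\kappa^2$, so $f^{\pm1}$ are regular there.
Since $\psi$ is injective near $0$, it is injective outside a countable set. The same is true for $\tilde\psi$.

If the branch is doubled, then $\psi(s)=\tilde\psi(g(s))$ for $s>0$, where $g$ is real-analytic and $g(+\infty)=0$.
The graph of $g$ lies in an irreducible one-dimensional component of the analytic set $\{\psi(s)=\tilde\psi(s')\}\subset\CC^2$.
On the normalization of this component, $s$ and $s'$ are nonconstant holomorphic functions which are injective outside a countable set.
Being open maps, they are injective.
Thus $g$ extends to a univalent function on a domain $U\subset\CC$, with closed graph in $\CC^2$.
So $g\to\infty$ at every finite boundary point of $U$.

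By Rad\'o's theorem, a continuous function which is holomorphic outside its zero set is holomorphic.
Applying it to $1/g$, extended by zero outside $U$, we see that $g$ is meromorphic on $\CC$.
It is still univalent, so it is a M\"obius map, and $g(\infty)=0$.
Therefore $\psi=\tilde\psi\circ g$ is holomorphic at infinity, and hence rational.

\medskip\noindent{\it Step 3: $\psi$ is not rational.}
Otherwise all $x_j(s)$ are rational functions of the same degree $d\ge1$.
Consider a zero of $\kappa^2+x_0^2$ of multiplicity $m$. Let $r,r'\in\Z$ be the orders of vanishing of $z_0+iy_0$ and $z_0'+iy_0'$ there.
By the definition of $f$, $r-r'=\pm m$ if $\kappa\mp ix_0=0$.
Since $z_0^2+y_0^2=z_0'^2+y_0'^2=1-x_0^2$ takes the value $1+\kappa^2\ne0$, the functions $y_0,y_0'$ have poles of orders $|r|,|r'|$.
So do $x_{-1},x_1$.

Now sum the inequalities $m\le|r|+|r'|$ over all zeros of $\kappa^2+x_0^2$.
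The left side gives $2d$, and the right side gives at most $2d$.
Hence $m=|r|+|r'|$ at every zero, and every pole of $x_{\pm1}$ is a zero of $\kappa^2+x_0^2$.
Shifting the indices, we obtain $x_0^2=x_2^2=-\kappa^2$ at every pole of $x_1$.

Take such a pole. If $x_0=-i\kappa$, then $r-r'=|r|+|r'|$ forces $r'<0$, so $z_0'/y_0'\to i$.
If $x_0=i\kappa$, then $r'>0$ and $z_0'/y_0'\to-i$.
Since $z_1=z_0'$ and $x_1\sim y_0'\sin\alpha$, in both cases $\kappa z_1\sin\alpha/x_1\to-x_0$.
Also $y_1=O(x_1)$. So (\ref{eq:plus}) gives
$$
x_2=2x_1\cos\alpha-3x_0+o(1).
$$
Thus $x_2$ is infinite or equal to $\pm3i\kappa$ at this point, which contradicts $x_2^2=-\kappa^2$.
\qed

\section{Proof of Theorem \ref{thm:high}}

The following result will be used in both remaining proofs.

\begin{thm}\label{thm:small}
Condition {\rm(A)} holds on the level $K=1/2$ if $\nu,\eps>0$ are sufficiently small.
For every $\kappa_1>0$, if $\kappa\le\kappa_1$ and $\nu$ is sufficiently small, the branch is doubled for neither pole.
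\end{thm}

\noindent{\it Proof.}
It is enough to consider a sequence of parameters with $\nu,\eps\to0$ and $\kappa\to\kappa_*\in[0,\infty]$.
We prove (A) in all cases, and (\ref{eq:sign}) when $\kappa_*<\infty$.

\medskip\noindent{\it Case $\kappa_*=\infty$.}
Here $\nu=\mu\eps/\kappa=o(1/\kappa)$. By (\ref{eq:step}),
$$
T(\bn)=\bn+\frac2\kappa V(\bn)+o(1/\kappa)\|\bn\|,\qquad
V(\bn)=\big(\langle\bn,\ba\rangle\ba-\langle\bn,\bb\rangle\bb\big)\times\bn .
$$
This is the vector field of an Euler top with the integral $\langle\bn,\ba\rangle^2-\langle\bn,\bb\rangle^2$.
The poles are saddles, joined by the meridians $\langle\bn,\ba\pm\bb\rangle=0$. So Lemma \ref{lem:lim} gives (A).

\medskip\noindent{\it Case $0<\kappa_*<\infty$.}
Let $T_0$ correspond to $\kappa_*$. By Theorem \ref{thm:top} and Lemma \ref{lem:rev}, the unstable branch of $\be$
crosses a stable branch of $-\be$.
The orbits of suitable points near the crossing pass close to $-\be$, where $\zeta<0$,
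and then follow an unstable branch of $-\be$, which reaches the region $\zeta>0$.
Thus the limit system satisfies (A) and (\ref{eq:sign}).
By (\ref{eq:step}) and Lemma \ref{lem:lim}, both properties pass to $T$.

\medskip\noindent{\it Case $\kappa_*=0$.}
Suppose $|w_j|\le x_j\le\kappa/2$ and $z_j>0$. Then $\zeta_j=\kappa(1+o(1))$.
Applying (\ref{eq:minus}) to $f(\bx_j)$, with $w_j$ in place of $x_{j-1}$, and using (\ref{eq:rec}), we get
\begin{equation}\label{eq:cone}
x_{j+1}\ge\kappa^{-1}x_j\sin\alpha,\qquad w_{j+1}=o(x_{j+1}),\qquad z_{j+1}>0 .
\end{equation}
So $DT(\be)$ maps the cone $|w|\le x$ strictly into itself and expands it. Since $T$ preserves area, $\be$ is a saddle.

Equation (\ref{eq:rec}) is the same for both types of apsides, so we now allow the numbering to start from either type.
By (\ref{eq:cone}), the points $\bx_0$ of an initial unstable arc stay in the cone until $x_0=\kappa/2$,
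and at that point $x_1\ge\frac12\sin\alpha$.
Hence for any fixed $t>0$ the branch contains a trajectory with
$x_1=t\sqrt{2\kappa\sin\alpha}$, $w_1=o(\sqrt\kappa)$ and $z_1\to1$.
Define rational functions $X_j(t)$ by
\begin{equation}\label{eq:X}
X_0=0,\qquad X_1=t,\qquad X_{j+1}+X_{j-1}=2X_j\cos\alpha+\frac{(-1)^{j-1}}{X_j}.
\end{equation}
As long as $X_1,\dots,X_j\ne0$, induction using (\ref{eq:rec}) and (\ref{eq:plus}) gives
$$
\frac{(w_{j+1},x_{j+1})}{\sqrt{2\kappa\sin\alpha}}\to(X_j,X_{j+1}),\qquad z_{j+1}\to(-1)^j .
$$
By (\ref{eq:minus}), $\zeta_j$ then has the sign of $\Delta_j=X_j(X_{j+1}-X_{j-1})$, provided $\Delta_j\ne0$.
So it suffices to find $t$ and $i<j$ with $X_1,\dots,X_j\ne0$ and $\Delta_i<0<\Delta_j$.
This gives (\ref{eq:sign}), and also (A) if the $i$th apsis is chosen to be an apocenter.

If $\alpha=\pi/2$, then $X_2=1/t$, $X_3=-2t$, $X_4=-3/(2t)$. Thus $\Delta_2=-3$ and $\Delta_3=5$.

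Let $\alpha\ne\pi/2$. Put $S_j=\sin j\alpha/\sin\alpha$, and let $l\in[3,\infty]$ be the least positive index with $S_l=0$.
For $1\le j<l$ and $t\to\infty$,
$$
X_j=S_jt+O(1/t),\qquad \Delta_j=t^2\,\frac{\sin2j\alpha}{\sin\alpha}+O(1).
$$
If $l=\infty$, then $\sin2j\alpha$ changes sign infinitely often, and we are done.
If $l<\infty$, then $\sin2(l-1)\alpha=-\sin2\alpha$. For $\cos\alpha<0$ this gives $\Delta_1<0<\Delta_{l-1}$.

For $\cos\alpha>0$ we have $\Delta_{l-1}<0$, and we show that $\Delta_{l+1}>0$.
The function $X_l$ is not identically zero, since $X_j\sim S_{j-1}/t$ as $t\to0$ for $2\le j\le l$.
So $X_l\ne0$ for large $t$. Since $S_{l-j}=S_{l-1}S_j$ and $S_{l-1}=\pm1$, variation of constants in (\ref{eq:X}) gives
$$
tX_l=\sum_{j=1}^{l-1}(-1)^{j-1}\frac{tS_{l-j}}{X_j}\ \to\ S_{l-1}\sum_{j=1}^{l-1}(-1)^{j-1},\qquad t\to\infty .
$$
For even $l$ it follows that $X_{l+1}\sim-2S_{l-1}t$, and for odd $l$ that $|X_{l+1}|/t\to\infty$.
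In both cases $X_l\to0$ and $|X_{l+1}|\to\infty$. Hence $\Delta_{l+1}\sim2X_{l+1}^2\cos\alpha>0$.
\qed

\medskip

Under the assumptions of Theorem \ref{thm:high} we have $2h-M^2\ge\delta h$, and therefore
$$
\eps\le\frac{k}{\delta h},\qquad \nu^2\le\frac{2\mu}{\delta},\qquad \kappa^2=\frac{\mu k^2}{M^2(2h-M^2)}\le\frac{\mu k^2}{\delta^2}.
$$
By Theorem \ref{thm:small} and Lemma \ref{lem:rev}, there is $\nu_0>0$ such that these levels are chaotic if $\nu<\nu_0$.
If $\nu\ge\nu_0$ and $h$ is large, they are chaotic by Theorem \ref{thm:second}. Theorem \ref{thm:high} is proved.
\qed

\section{Proof of Theorem \ref{thm:all}}

We first verify (A) throughout $D$. Now take $v^2=k/\mu$, so that $\eps=1$.
Write the energy as $K=(h-M^2/2)/k=-\cot\ell$, where $\ell\in(0,\pi)$ is the maximal distance on the collinear orbits, and put
$$
\gamma^2=\nu^2\ell=\mu M^2\ell/k,\qquad \beta=\ell^2\gamma .
$$

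\begin{lem}\label{lem:av}
Condition {\rm(A)} holds if $\ell,\gamma>0$ and $(\ell,\gamma)$ is sufficiently close to a point $(\ell_*,0)$ with $0\le\ell_*<\pi$,
or to a point $(0,\gamma_*)$ with $\gamma_*^2<8\mu$.
\end{lem}

\noindent{\it Proof.}
Replace $\rho,p,G,t$ by $\ell\rho$, $p/\sqrt\ell$, $\sqrt\ell\,G$, $\ell^{3/2}t$, and put $X=G/\gamma$ in the new variables.
The new Hamiltonian $\ell K$ has the value $-\ell\cot\ell$ and equals $K_0+\beta\gamma Q$, where
\begin{gather*}
K_0=\frac{p^2}{2}+\frac{\ell^2G^2}{2\sin^2\ell\rho}-\ell\cot\ell\rho,\\
2Q=-a(\ell\rho)X^2+\frac{2b(\ell\rho)}{\ell}Xn_2+\frac{c(\ell\rho)}{\ell^2}n_2^2,\qquad
n_2=\sqrt{1-\mu^2\ell^2X^2}\,\sin\phi .
\end{gather*}
By (\ref{eq:abc}), $Q$ is analytic in $(q,X,\ell)$, including at $\ell=0$.
Regard $\ell,\gamma,\beta$ as independent parameters, and $X$ as an additional phase variable with $\dot X=-\beta Q_\phi$.
Then the regularized equations contain no negative powers of $\gamma$ and are analytic in all three parameters.

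For $\beta=0$ we get the Kepler problem on a sphere, or on a plane if $\ell=0$, and its orbits are closed.
So on compact sets of apocenters of noncircular orbits, the map $T$ is analytic in $(\phi,X,\ell,\gamma,\beta)$, and
$$
T=\mathrm{id}+\beta V+O(\beta^2).
$$
By first order perturbation theory, $V=(\bar Q_X,-\bar Q_\phi)$, where $\bar Q$ is the integral of $Q$ over a period of the Kepler orbit.
This holds for $\gamma\ne0$, and by continuity for $\gamma=0$. We claim that at the limit points in the lemma
\begin{equation}\label{eq:av}
\bar Q=-c_1X^2+c_2XS\sin\phi+c_3S^2\sin^2\phi,\qquad S=\sqrt{1-c_0X^2},
\end{equation}
on the annulus $S>0$, with constants $c_1,c_3>0$ and $c_0\ge0$.

For $\gamma=0$ the Kepler orbit is radial, and (\ref{eq:av}) follows from $a,c>0$.
For $\ell=0$ it is an ellipse with semimajor axis $1/2$, eccentricity $S=\sqrt{1-2\gamma^2X^2}$ and apocenter in the direction $\phi$.
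The time averages of $\mathrm{Im}\,q$ and $(\mathrm{Im}\,q)^2$ are $\frac34S\sin\phi$ and $\frac18(1-S^2+5S^2\sin^2\phi)$.
By (\ref{eq:abc}), the average of $2Q$ is
$$
-(2\mu-\gamma^2/4)X^2+(m_2-m_1)XS\sin\phi+\tfrac58S^2\sin^2\phi .
$$
This proves (\ref{eq:av}) for $\gamma^2<8\mu$.

The function $X/S$ maps the interval $S>0$ diffeomorphically onto $\R$, and
$$
\bar Q=-c_1S^2(X/S-c_+\sin\phi)(X/S-c_-\sin\phi),\qquad c_-<0<c_+ .
$$
So the poles $(\phi,X)=(0,0)$ and $(\pi,0)$ are saddles of $V$, and each separatrix runs from one of them to the other
within a compact part of the annulus. Now Lemma \ref{lem:lim} gives (A).
\qed

\medskip

By Theorem \ref{thm:small} there is $h_1$ such that (A) holds for $h\ge h_1$ and $0<M\le1$.
For $h\le h_1$ the number $\ell$ is bounded away from $\pi$, and $\gamma^2\le\pi\mu M^2/k$.
So by Lemma \ref{lem:av} and compactness there is $M_0>0$ such that (A) holds for $0<M<M_0$ and all $h$.

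If $h<(3/8-\delta)M^2-R$, then $\ell<\tan\ell=k/(M^2/2-h)$. Hence $\ell<k/R$ and $\gamma^2<8\mu/(1+8\delta)$.
For large $R$, Lemma \ref{lem:av} again gives (A). Thus (A) holds on the connected open set $D$.

Let $Z\subset D$ be the set of parameters for which the branch of at least one pole is doubled.
By Lemma \ref{lem:rev}, $Z$ is a closed analytic subset of $D$, and all levels in $D\setminus Z$ are chaotic.
Fix $M\in(0,M_0)$ and let $h\to+\infty$. Then the parameters $\nu,\eps$ in (\ref{eq:par}) and $\kappa$ tend to zero.
By Theorem \ref{thm:small}, $(h,M)\notin Z$ for large $h$.
Hence $Z\ne D$, and so $Z$ has measure zero.
For the same reason $\{h:(h,M)\in Z\}$ is a closed analytic subset of $\R$ which is bounded above,
and so it has no finite limit point.
\qed

\end{document}
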